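\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem*{FixerMove}{\bf Fixer's move}
\newtheorem*{BreakerMove}{\bf Breaker's reply}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\df}{\operatorname{def}}
\newcommand{\sm}{\smallsetminus}

\title{Chordal graphs of odd maximum degree are class 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every chordal graph of odd maximum degree $\Delta$ has chromatic
index $\Delta$, as conjectured by de Figueiredo, Meidanis and de Mello. One step of the
proof resembles a round of Rabern's Fixer--Breaker game. Our method also
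determines the chromatic index of every split graph, and shows that a graph of
treewidth $w$ is class 1 once $\Delta \geq w + 3\lceil\sqrt{\Delta/2}\,\rceil$.
\end{abstract}
\maketitle

\section{Introduction}
All graphs here are finite and simple. A graph is \emph{chordal} if it has no
induced cycle of length at least four, and \emph{split} if its vertices can be
partitioned into a clique and an independent set. By a \emph{$k$-coloring} we
always mean a proper edge coloring with $k$ colors.

\begin{thm}[Vizing \cite{vizing}]
A graph of maximum degree $\Delta$ has a $(\Delta+1)$-coloring.
\end{thm}

The graph is \emph{class 1} if $\Delta$ colors suffice and \emph{class 2}
otherwise. A set $W$ of vertices is \emph{overfull} if the number $e(W)$ of
edges inside it exceeds $\Delta\lfloor\card{W}/2\rfloor$. An overfull set has
odd size and forces the graph to be class 2. The complexity of deciding the
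class of a chordal graph, or even a split graph, was listed as open by Johnson
\cite{johnson} in 1985. The expected answer is as follows.

\begin{conj}[de Figueiredo, Meidanis and de Mello \cite{local}]\label{FMM}
A chordal graph is class 2 iff $N[v]$ is overfull for some vertex $v$ of degree
$\Delta$. In particular, every chordal graph with $\Delta$ odd is class 1.
\end{conj}

The statement for odd $\Delta$ was proved for split graphs by Chen, Fu and Ko
\cite{cfk}. It was proved for dually chordal graphs, which include interval and
strongly chordal graphs, in \cite{dually}. We prove it in general.

\begin{thm}\label{Chordal}
Every chordal graph of odd maximum degree is class 1.
\end{thm}

One step of our proof can be phrased in terms of the game of Rabern \cite{rabern}. His idea is to forget
everything about a partial coloring except the sets $M(v)$ of colors missing at
some chosen vertices. Exchanging two colors along a maximal alternating path
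then becomes one round of a game on these sets.

\begin{FixerMove}
Choose $v$, a color $a \in M(v)$ and a color $b \notin M(v)$, and replace $a$ by
$b$ in $M(v)$.
\end{FixerMove}

\begin{BreakerMove}
Interchange $a$ and $b$ in at most one other set, the one belonging to the far
end of the path.
\end{BreakerMove}

In \cite{rabern} the sets belong to the neighbors of a vertex $x$ whose edges
are to be colored, and Fixer needs those neighbors to have colors to spare. We
also use such an exchange, but take the spare colors from other vertices. Say that $u$
\emph{dominates} $x$ if $N(x) \sm \set{u} \subseteq N(u)$. The vertices $u$ and
$x$ need not be adjacent, and $x$ dominates itself.

\begin{thm}\label{Game}
Let $G$ be a graph with $\Delta(G) \leq k$ that has no $k$-coloring, let $xy$ be
an edge, and let $X$ be the set of vertices dominating $x$. In every
$k$-coloring of $G - xy$, the sets $M(u)$ for $u \in X \cup \set{y}$ are
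pairwise disjoint.
\end{thm}

This is proved in Section \ref{ProofSection}. In Section \ref{ShiftSection} we
show how to create dominating vertices without making a graph easier to color,
and Theorem \ref{Chordal} follows in Section \ref{ChordalSection}.

We do not settle Conjecture \ref{FMM} for even $\Delta$, but Sections
\ref{SplitSection} and \ref{WidthSection} give two results that apply to it.

\begin{thm}\label{Split}
A split graph is class 2 iff $N[v]$ is overfull for some vertex $v$ of degree
$\Delta$.
\end{thm}

\begin{thm}\label{Width}
A graph of treewidth $w$ and maximum degree
$\Delta \geq w + 3\lceil\sqrt{\Delta/2}\,\rceil$ is class 1.
\end{thm}

Bruhn, Gellert and Lang \cite{bgl} conjectured that $\Delta \geq w + \sqrt{w}$
is enough, and proved the fractional version. For the chromatic index itself,
they improved Vizing's condition $\Delta \geq 2w$ to $\Delta \geq 2w-1$ when
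$w \geq 4$. Theorem \ref{Width} needs only $\Delta \geq w + 3\sqrt{w/2} + O(1)$,
which misses their conjecture by a constant factor in the second term. It also
shows that any counterexample to Conjecture \ref{FMM} contains a clique of size
$\Delta - O(\sqrt{\Delta})$.

The recent work on the Overfull Conjecture \cite{cfs, cms} concerns large graphs
whose maximum degree is linear in their order. It bears on Theorem \ref{Split}
when $\Delta$ is very large. Our theorems hold for all orders and assume no
relation between the order and $\Delta$.

\section{The proof}\label{ProofSection}

\begin{proof}[Proof of Theorem \ref{Game}]
We first show that Fixer has won as soon as $M(y)$ meets one of the other sets.
That is, we prove
\begin{equation}\label{Win}
M(u) \cap M(y) = \emptyset \text{ for all } u \in X \sm \set{y}
\text{ and all $k$-colorings of } G - xy.
\end{equation}
Suppose $c_0 \in M(u) \cap M(y)$. If $u = x$, we can color $xy$ with $c_0$, so
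let $u \neq x$. Put $y_0 = y$. Given $y_i \in N(x) \sm \set{u}$, the edge $uy_i$
exists because $u$ dominates $x$; let $c_{i+1}$ be its color. If
$c_{i+1} \in M(x)$, stop. Otherwise, let $xy_{i+1}$ be the edge at $x$ with color
$c_{i+1}$. Note that $y_{i+1} \neq u$, since the edge of that color at $u$ is
$uy_i$.

The vertices $y_i$ are distinct. Indeed, $y_{i+1} \neq y_0$ because $xy_0$ is
uncolored, while $y_{i+1} = y_{j+1}$ implies $c_{i+1} = c_{j+1}$ and hence
$y_i = y_j$. So the process stops at some $y_\ell$ with $c_{\ell+1} \in M(x)$.
For $0 \leq i \leq \ell$, give $uy_i$ the color $c_i$ and $xy_i$ the color
$c_{i+1}$. At each $y_i$ with $i \geq 1$, two edges have traded colors. The
vertex $y$ has gained $c_0$, the vertex $x$ has gained $c_{\ell+1}$, and $u$ has
gained $c_0$ and lost $c_{\ell+1}$. This is a $k$-coloring of $G$, a
contradiction. Thus \eqref{Win} holds.

Now suppose distinct $u, u' \in X \sm \set{y}$ both miss a color $b$. Since $xy$
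is uncolored, there is some $a \in M(y)$, and $b \notin M(y)$ by \eqref{Win}.
Fixer replaces $a$ by $b$ in $M(y)$, by exchanging these colors on the maximal
alternating path starting at $y$. Breaker alters at most one of $M(u)$ and
$M(u')$, so one of them still contains $b$. This contradicts \eqref{Win}.
\end{proof}

For a set $A$ of vertices, put $\df(A) = \sum_{u \in A} (k - d(u))$. We write
$N(A)$ for the set of vertices outside $A$ with a neighbor in $A$, and $N[A]$ for
$A \cup N(A)$. We will use Theorem \ref{Game} in the following form.

\begin{cor}\label{Reduce}
Let $\Delta(G) \leq k$ and $x \in A \subseteq V(G)$, where every vertex of $A$
dominates $x$. Suppose that $G - x$ has a $k$-coloring and that either
\begin{enumerate}
\item[(a)] $\df(A) \geq k-1$, or
\item[(b)] $e(W) + \df(A) \geq k\card{W}/2$ for some set $W \supseteq N[A]$ of
even size.
\end{enumerate}
Then $G$ has a $k$-coloring.
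\end{cor}

\begin{proof}
Suppose not. Delete the edges at $x$ and restore them one at a time. We find a
spanning subgraph $H$ of $G$ and an edge $xy$ of $H$ such that $H - xy$ has a
$k$-coloring and $H$ has none. Here $H - xy$ is $G$ minus $j \geq 1$ edges at
$x$, and every vertex of $A$ still dominates $x$ in $H$. By Theorem \ref{Game},
the sets $M(u)$ for $u \in A \cup \set{y}$ are pairwise disjoint. As $x$ has lost
$j$ edges and $y$ has lost one, these sets contain at least $\df(A) + j + 1$
colors in all, where $\df(A)$ is computed in $G$.

In case (a) this is more than $k$ colors, which is impossible. In case (b), each
of these colors is missing at a vertex of $W$, so it is used on at most
$\card{W}/2 - 1$ edges inside $W$. Any other color is used on at most
$\card{W}/2$ such edges. Hence
\[e(W) - j \leq k\card{W}/2 - (\df(A) + j + 1),\]
contrary to (b).
\end{proof}

\section{Shifting}\label{ShiftSection}
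To \emph{shift} from a vertex $x$ to a vertex $u$ is to replace the edge $xp$ by
$up$ for every $p \in N(x) \sm N[u]$. This operation is due to Kelmans
\cite{kelmans}. The recoloring in the next proof, like that in the proof of
\eqref{Win}, is the familiar switch between two rows of a Latin rectangle.

\begin{lem}\label{Shift}
Let $G'$ be obtained from $G$ by a shift. If $G'$ has a $k$-coloring, then so
does $G$.
\end{lem}

\begin{proof}
Say the shift is from $x$ to $u$. In $G$, put $P = N(x) \sm N[u]$ and
$C = N(x) \cap N(u)$. Let $\pi$ be a $k$-coloring of $G'$. Form a digraph on the
colors with an arc from $\pi(xy)$ to $\pi(uy)$ for each $y \in C$. All in-degrees
and out-degrees are at most one. For $p \in P$, the color $\pi(up)$ has in-degree
zero, so it begins a maximal directed path, possibly of length zero. These paths
are pairwise disjoint.

For each $p \in P$, give $xp$ the color $\pi(up)$, and exchange the colors of
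$xy$ and $uy$ for every $y$ whose arc is on the path of $p$. Only the sets of
colors at $x$ and $u$ change. If the path is $c_0, \ldots, c_\ell$, the effect is
that $u$ loses $c_\ell$ and $x$ gains it. By maximality, $\pi$ does not use
$c_\ell$ on an edge from $x$ to $C$. Nor does it use $c_\ell$ on $xu$, since
$c_\ell$ appears on another edge at $u$. As $x$ has no other edges in $G'$, we
have a $k$-coloring of $G$.
\end{proof}

Call $A$ \emph{nested} if $u$ dominates $x$ whenever $u, x \in A$ and
$d(u) \geq d(x)$.

\begin{lem}\label{Nest}
Let $G$ have $\Delta(G) \leq k$ and no $k$-coloring. Let $A$ and $S$ be disjoint
sets of vertices with $N(A) \subseteq S$ and $\card{A \cup S} \leq k+1$. By
changing only edges that meet $A$, we can obtain a graph $G'$ with
$\Delta(G') \leq k$ and no $k$-coloring, in which $A$ is nested and
$N(A) \subseteq S$. If $S$ is a clique and $G - A$ is chordal, then $G'$ is
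chordal.
\end{lem}

\begin{proof}
While there are $u, x \in A$ such that $d(u) \geq d(x)$ and $u$ does not dominate
$x$, shift from $x$ to $u$. Each such shift increases $\sum_v d(v)^2$, so we end
with a graph $G'$ in which $A$ is nested. It has no $k$-coloring by Lemma
\ref{Shift}. The shifts preserve both $N(A)$ and the degrees outside $A$, and
the degrees in $A$ are at most $\card{A \cup S} - 1 \leq k$.

For the last statement, suppose $G'$ has an induced cycle $Q$ of length at least
four. Then $Q$ meets $A$. Since $S$ is a clique, $Q - S$ is connected and has at
least two vertices, so it lies in $A$. Thus two consecutive vertices of $Q$ are
in $A$. Neither dominates the other, a contradiction.
\end{proof}

To illustrate, we recover Plantholt's theorem \cite{plantholt} that for even $k$,
a graph with $k+1$ vertices and at most $k^2/2$ edges has a $k$-coloring. By
shifting we may assume that $V(G)$ is nested. Since $\df(V(G)) \geq k$, Corollary
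\ref{Reduce}(a) applies to a vertex $x$ of minimum degree; here $G - x$ has a
$k$-coloring by Vizing's theorem.

\section{Chordal graphs}\label{ChordalSection}
We need one more operation, the pullback used in \cite{dually}. If
$f \colon G \to H$ is a homomorphism that is injective on the neighborhood of
each vertex, then any $k$-coloring of $H$ gives one of $G$: use on $uv$ the
color of $f(u)f(v)$.

\begin{proof}[Proof of Theorem \ref{Chordal}]
Fix an odd $k$. Suppose there is a chordal graph $G$ with $\Delta(G) \leq k$ and
no $k$-coloring, and choose one with fewest vertices. Then $G$ is connected.
Since $K_{k+1}$ has a $k$-coloring, $\card{G} \geq k+2$, and hence every clique
of $G$ has at most $k$ vertices.

\smallskip
\noindent\textbf{Claim.} \emph{There is a graph $H$ with
$\card{H} \leq \card{G}$, $\Delta(H) \leq k$ and no $k$-coloring that contains a
nonempty set $A$ and a clique $S$ disjoint from $A$, such that $H - A$ is
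chordal, $N(A) \subseteq S$ and $\card{A \cup S} = k+1$.}
\smallskip

Take a perfect elimination ordering $v_1, \ldots, v_n$ of $G$, so that the later
neighbors of each vertex form a clique. Let $C_i$ be the vertex set of the
component of $G[\set{v_1, \ldots, v_i}]$ containing $v_i$. Every $z \in N(C_i)$
comes after $v_i$ and is adjacent to $v_i$. Otherwise, on a shortest path from
$v_i$ to $z$ through $C_i$, the earliest vertex would be an interior one, and its
two neighbors on the path would be adjacent. So $\set{v_i} \cup N(C_i)$ is a
clique.

Choose the least $i$ with $\card{N[C_i]} \geq k+1$; it exists since
$C_n = V(G)$. Put $K = \set{v_i} \cup N(C_i)$ and $m = k + 1 - \card{K} \geq 1$.
Let $B_1, \ldots, B_p$ be the vertex sets of the components of $G[C_i] - v_i$.
Each is $C_h$ for some $h < i$. Therefore
\[N(B_j) \subseteq K \ \text{ and } \ \card{N[B_j]} \leq k \ \text{ for all } j,
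\qquad \sum_j \card{B_j} \geq m.\]
If $\card{B_j} \geq m$ for some $j$, we may choose $S$ with
$N(B_j) \subseteq S \subseteq K$ and $\card{B_j \cup S} = k+1$. The claim then
holds with $H = G$ and $A = B_j$.

Otherwise, take the least $q$ with $\card{B_1} + \cdots + \card{B_q} \geq m$, and
put $A_1 = B_1 \cup \cdots \cup B_{q-1}$ and $A_2 = B_q$. Each of $A_1, A_2$ has
fewer than $m$ vertices, together they have at least $m$, and no edge joins
them. Apply Lemma \ref{Nest} to $A_1$ and then to $A_2$, with $S = K$. We get a
graph $G'$ with $\Delta(G') \leq k$ and no $k$-coloring in which both sets are
nested and have all their outside neighbors in $K$.

In order of nonincreasing degree, label the vertices of $A_1$ by $1, 2, \ldots$
and those of $A_2$ by $m, m-1, \ldots$. All labels $1, \ldots, m$ are used. Form
$H$ from $G'$ by identifying vertices with equal labels and merging parallel
edges, and let $A$ be the resulting set of $m$ labeled vertices.

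The natural homomorphism $G' \to H$ is injective on neighborhoods. To see this
we need only consider $y \in K$, as no other vertex has neighbors in both $A_1$
and $A_2$. Since these sets are nested, the neighbors of $y$ in $A_1$ have labels
$1, \ldots, a$ and those in $A_2$ have labels $m-b+1, \ldots, m$, for some
$a, b \geq 0$. Since $a + b \leq k - (\card{K} - 1) = m$, these labels are
distinct. It follows that $H$ has no $k$-coloring.

In $H$ we have $N(A) \subseteq K$ and $\card{A \cup K} = k+1$, and the degrees
outside $A$ are unchanged. So $\Delta(H) \leq k$. Finally,
$H - A = G - (A_1 \cup A_2)$ is chordal. This proves the claim, with $S = K$.

By Lemma \ref{Nest}, we may assume that the graph $H$ in the claim is chordal
and that $A$ is nested. Let $x$ have minimum degree among the vertices of $A$.
Every vertex of $A$ dominates $x$, and $H - x$ has a $k$-coloring by the choice
of $G$. Put $W = A \cup S$, a set of even size $k+1$. For $u \in A$, the number
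of other vertices of $W$ not adjacent to $u$ is exactly $k - d(u)$. Every
nonadjacent pair in $W$ meets $A$, because $S$ is a clique. Hence
\[e(W) + \df(A) \geq \binom{k+1}{2} = \frac{k\card{W}}{2}.\]
Corollary \ref{Reduce}(b) now gives a $k$-coloring of $H$, a contradiction.
\end{proof}

\section{Split graphs}\label{SplitSection}
When $\Delta$ is even, a shift may create an overfull set. We therefore shift
only as long as this does not happen, and finish with the following result.

\begin{thm}[Chetwynd and Hilton \cite{ch}]\label{CH}
A class 2 graph $G$ with $\Delta(G) \geq \card{G} - 3$ contains an overfull set.
\end{thm}

\begin{proof}[Proof of Theorem \ref{Split}]
Split graphs are chordal, so by Theorem \ref{Chordal} only even maximum degree
$k \geq 2$ remains. Call a graph \emph{sparse} if its maximum degree is at most
$k$ and no $k+1$ of its vertices span more than $k^2/2$ edges. A set of $k+1$
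vertices spanning more edges than this contains a vertex $v$ adjacent to all the
others, so it equals $N[v]$. It therefore suffices to show that sparse split
graphs have $k$-colorings.

Choose a counterexample $G$ with fewest vertices, and among those one with
$\sum_v d(v)^2$ largest. It has no isolated vertex, and $\Delta(G) = k$ by
Vizing's theorem. Partition $V(G)$ into a clique $K$ of size $s$ and an
independent set $I = \set{x_1, \ldots, x_r}$ with degrees
$d_1 \geq \cdots \geq d_r$. Since $G$ is sparse, $s \leq k$. Put $m = k + 1 - s$.
Each vertex of $K$ has at most $m$ neighbors in $I$, so $\sum_i d_i \leq sm$.

Suppose first that $r \leq m+2$, so that $\card{G} \leq k+3$. By Theorem
\ref{CH} there is an overfull set, and its size must be $k+1$ or $k+3$. The first
is impossible since $G$ is sparse. So is the second, since $G$ has at most
$\binom{s}{2} + sm \leq \binom{k+1}{2}$ edges. Hence $r \geq m+3$.

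In any set of vertices, replacing a member of $I$ by a vertex of $K$ outside the
set does not decrease the number of edges spanned. So the most edges that $k+1$
vertices span is $\binom{s}{2} + T$, where $T = d_1 + \cdots + d_m$. Observe that
\[\binom{s}{2} + sm - \frac{s}{2} = \frac{k^2 - (m-1)^2}{2} \leq \frac{k^2}{2}.\]
Suppose $i < j$ and $x_i$ does not dominate $x_j$. Shifting from $x_j$ to $x_i$
gives a split graph with maximum degree at most $k$, no $k$-coloring, and larger
$\sum_v d(v)^2$. That graph cannot be sparse. So the sum $T'$ of its $m$ largest
degrees in $I$ satisfies
\begin{equation}\label{Top}
T' > T \quad\text{and}\quad T' > sm - s/2.
\end{equation}

Some such pair $i < j$ exists, for otherwise a neighbor of $x_r$ would have
$r > m$ neighbors in $I$. The shift moves at most
$\min\set{d_j, s - d_i} \leq s/2$ edges, so $T \geq T' - s/2 > sm - s$. Therefore
\[d_{m+2} + d_{m+3} \leq sm - T < s \leq k.\]
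If $x_{m+2}$ dominated $x_{m+3}$, then Corollary \ref{Reduce}(a) with
$A = \set{x_{m+2}, x_{m+3}}$ and the minimality of $G$ would give a $k$-coloring.
So \eqref{Top} holds for the shift from $x_{m+3}$ to $x_{m+2}$.

Let $d$ be the degree of $x_{m+2}$ after this shift. As $T' > T$, we have
$T' = d_1 + \cdots + d_{m-1} + d \leq s(m-1) + d$. On the other hand, the shift
preserves the sum of the degrees in $I$, and
$d \leq d_{m+2} + d_{m+3} \leq d_m + d_{m+1}$. So
$T' \leq sm - d_m - d_{m+1} \leq sm - d$. Averaging the two bounds gives
$T' \leq sm - s/2$, contrary to \eqref{Top}.
\end{proof}

\section{Treewidth}\label{WidthSection}
Shifting can increase treewidth, so we work in a slightly larger class.

\begin{proof}[Proof of Theorem \ref{Width}]
We may assume $\Delta \geq 1$. Put $k = \Delta$ and
$t = \lceil\sqrt{k/2}\,\rceil$, so that $k \geq w + 3t$ and $2t^2 \geq k$. Call a
graph \emph{thin} if its maximum degree is at most $k$ and it has a rooted tree
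decomposition in which the root bag has at most $w+1$ vertices, and every other
bag either
\begin{enumerate}
\item[(i)] has at most $w+1$ vertices, at most one of them outside its parent
bag, or
\item[(ii)] is a leaf with fewer than $t$ vertices outside its parent bag.
\end{enumerate}
The graph in the theorem is thin, since we can insert intermediate bags to
achieve (i) everywhere. We show that all thin graphs have $k$-colorings. Let $G$
be a counterexample with fewest vertices, and fix such a decomposition.

For a node $z$, let $D(z)$ be the set of vertices that occur in bags below $z$
but not in the bag of $z$. By Vizing's theorem $\card{G} \geq k+1$, so
$\card{D(z)} \geq t$ at the root. Choose a lowest node $z$ with
$\card{D(z)} \geq t$ and let $S$ be its bag. As $z$ has children,
$\card{S} \leq w+1$. The subtrees at the children of $z$ partition $D(z)$ into
parts of size at most $t$, each having all its outside neighbors in $S$. So some
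union $A$ of these parts satisfies $t \leq \card{A} < 2t$ and
$N(A) \subseteq S$.

Apply Lemma \ref{Nest} to get a graph $G'$ with no $k$-coloring in which $A$ is
nested. List $A$ as $x_1, x_2, \ldots$ in order of nonincreasing degree, and let
$G_p$ be obtained from $G'$ by deleting all $x_i$ with $i > p$. Then $G_{t-1}$ is
thin: replace the subtrees that make up $A$ by a single leaf with bag
$S \cup \set{x_1, \ldots, x_{t-1}}$. It is smaller than $G$, so it has a
$k$-coloring.

Now let $t \leq p \leq \card{A}$. In $G_p$, each of $x_1, \ldots, x_p$ dominates
$x_p$ and has degree at most $w + p$. Hence
\[\df(\set{x_1, \ldots, x_p}) \geq p(3t - p) \geq 2t^2 \geq k.\]
By Corollary \ref{Reduce}(a), if $G_{p-1}$ has a $k$-coloring then so does $G_p$.
Thus $G' = G_{\card{A}}$ has a $k$-coloring, a contradiction.
\end{proof}

\end{document}
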